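# The asymptotic semidegree threshold for oriented paths and trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stein conjectured that every oriented graph of minimum semidegree greater than $k/2$ contains every orientation of the $k$-edge path. We prove the asymptotic form of this conjecture, for all orientations and for host graphs of arbitrary order. More generally, minimum semidegree $(k+\ell)/2+O(k^{11/12}\log k)$ forces every oriented tree with $k$ edges and $\ell$ leaves. The term $(k+\ell)/2$ is best possible for every $\ell$.

## 1. Introduction

An *oriented graph* is a finite digraph with no loops, parallel arcs or 2-cycles. Its *minimum semidegree* $\delta^0$ is the minimum of all its in-degrees and out-degrees. If $\delta^0\ge k$, then every oriented tree with $k$ edges can be embedded greedily. Stein proposed that half of this suffices for paths.

**Conjecture** (Stein [14]; see also [15]). Every oriented graph with $\delta^0>k/2$ contains every oriented path with $k$ edges.

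### Previous results

The conjecture is known for three kinds of orientation.

- **Directed paths.** This case is a theorem of Jackson [7]. Thomassé conjectured that an out-degree condition suffices here. That was recently proved asymptotically by Ren, Xue and Yang [11], and an exact proof appears in the preprint [18].
- **Antidirected paths.** Klimošová and Stein [9] obtained a bound of about $3k/4$, Skokan and Tyomkyn [13] obtained $5k/8$, and Grzesik and Skrzypczyk [6] obtained $k/2+O(\sqrt k)$. Stein and Zárate-Guerén [17] had proved the asymptotic result in dense hosts, also for balanced antidirected trees of bounded degree. Gao and Lo [5] proved the exact result.
- **Paths with one change of direction.** Penev, Taruni, Thomassé, Trujillo-Negrete and Tyomkyn [10] obtained $3k/4$. Chen, Hou and Zhou proved the exact result (see the account in [5]).

For arbitrary orientations, the conjecture is known in special hosts. These are $n$-vertex hosts with $\delta^0\ge(3/8+o(1))n$, by Kelly [8], and hosts without oriented 4-cycles, by Stein and Trujillo-Negrete [16]. For arbitrary orientations in arbitrary hosts, I know of no earlier bound of the form $ck$ with $c<1$.

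### New results

Logarithms are natural.

**Theorem 1.** There is an absolute constant $C$ such that, for every $k\ge2$, every oriented graph with
$$\delta^0\ge k/2+Ck^{11/12}\log k$$
contains every oriented path with $k$ edges.

This follows from the case $\ell=2$ of a theorem about all oriented trees. For $2\le \ell\le k$, let $f(k,\ell)$ be the least $d$ such that every oriented graph with $\delta^0\ge d$ contains every oriented tree with $k$ edges and $\ell$ leaves.

**Theorem 2.** There is an absolute constant $C$ such that, for all $2\le\ell\le k$,
$$\left\lfloor\frac{k+\ell}{2}\right\rfloor\le f(k,\ell)\le\frac{k+\ell}{2}+Ck^{11/12}\log k .$$

There is no assumption on the order of the host or on the maximum degree of the tree. Theorem 2 is a semidegree counterpart of a conjecture of Havet and Thomassé, which says that every tournament on $k+\ell$ vertices contains all such trees. Benford and Montgomery [2] proved that conjecture asymptotically.

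Theorem 1 settles the asymptotic form of Stein's conjecture. The exact form, with no error term, is not proved here.

### Method

Our setting resembles that of Rozhoň's local approach to the Erdős–Sós conjecture [12]. He works with a minimum degree of about half the size of the tree. He cuts the tree into small pieces and places them one at a time, using a matching structure near the embedded part and tracking how saturated the available sets become. We borrow the cutting into small pieces, and use two new ingredients in place of the regularity lemma.

The first is a matching argument (Lemma 4). From any starting vertex, a short oriented path with $a$ edges can be embedded at random so that each new vertex is used with probability at most about $(a+1)/(2\delta^0)$. Such a piece therefore uses about $(a+1)/2$ vertices of any fixed set of size $\delta^0$, on average. Summing over the pieces gives $(k+\ell)/2$.

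The second ingredient removes the dependence on the order of the host. There may be far too many neighbourhoods to protect them all. An exploration using a sparse random set of vertices reduces the number that matter to $\exp(O(k^{2/3}\log k))$ (Lemma 6). We protect these with an exponential potential, in the manner of Erdős and Selfridge [4].

The only outside tools are Hall's theorem and two standard tail bounds (see [1]). If $Y$ is a sum of at most $n$ independent indicator variables, then
$$\Pr(Y\le \mathbb EY/2)\le e^{-\mathbb EY/8},\qquad \Pr(Y\le \mathbb EY-u)\le e^{-2u^2/n}\quad(u>0).$$

## 2. Reduction to a rooted statement

For a large integer $d$, put
$$m=\lfloor d^{1/12}/\log d\rfloor,\qquad \varepsilon=1/m,\qquad K=\lceil d^{1/3}\rceil,\qquad h=\lceil\varepsilon^2d\rceil .$$
Note that $\varepsilon^4d\ge d^{2/3}\log^4d$. For all sufficiently large $d$ we have $\varepsilon\le1/20$ and
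$$d^{20K^2}\le e^{\varepsilon^4d}, \tag{1}$$
$$K\le\varepsilon h/2,\quad h\le2\varepsilon d,\quad m\le\varepsilon^2d,\quad K+2K^2m\le\varepsilon d,\quad 1+K+2K^2h\le d^2. \tag{2}$$

**Theorem 3.** There is an absolute constant $d_0$ such that the following holds for all integers $d\ge d_0$ and all $0<p\le1/2$. Let $T$ be a rooted tree with $k\ge1$ edges and $\ell$ childless vertices, where
$$k+\ell\le(2p-16\varepsilon)d. \tag{3}$$
Let $V$ be a finite set and let $v_0\in V$. For each non-root vertex $i$ of $T$, let $D_i$ be an oriented graph on $V$ with minimum out-degree at least $d$. Let $R\subseteq V$ contain each vertex independently with probability $p$.

Then, with probability at least $9/10$, there is an injection $\varphi:V(T)\to V$ that maps the root to $v_0$ and maps each non-root vertex $i$ to a vertex of $R$ that is an out-neighbour in $D_i$ of the image of the parent of $i$.

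The restriction $p\le1/2$ is necessary. Take the complete $d$-ary out-tree of depth $d+1$, and add arcs from each leaf to all its ancestors except its parent. This oriented graph has minimum out-degree $d$, but no directed path from its root has more than $d+1$ edges. For this reason we root $T$ at a centroid.

**Proof of Theorem 2, assuming Theorem 3.**

*Lower bound.* Take a path with $k-\ell+1$ edges and attach $\ell-1$ new leaves to one end $u$. This tree has $k$ edges and $\ell$ leaves. Its colour class not containing $u$ has size
$$\lceil(k-\ell+1)/2\rceil+\ell-1=\lfloor(k+\ell)/2\rfloor.$$
Orient all edges towards this class. In a blow-up of the directed triangle, any copy of this tree has the whole class inside one part. The blow-up with parts of size $\lfloor(k+\ell)/2\rfloor-1$ therefore gives the lower bound.

*Upper bound.* Put $d=\lceil(k+\ell)/2+Ck^{11/12}\log k\rceil$, where $C\ge50$ is large enough that $d\ge d_0$ for all $k\ge2$. It suffices to embed a given oriented tree $T$ with $k$ edges and $\ell$ leaves in a given oriented graph $D$ with $\delta^0(D)\ge d$; the rounding is absorbed by increasing $C$.

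If $d\ge k$, embed greedily. Otherwise $\varepsilon d\le2k^{11/12}\log k$, and so
$$w:=k+1+\ell\le(2-48\varepsilon)d.$$

Give each leaf of $T$ weight 2 and every other vertex weight 1. The total weight is $w$. Choose a weighted centroid $c$, so that each component of $T-c$ has weight at most $w/2$. Start with each component as its own group, and merge the two lightest groups as long as there are at least four. This leaves at most three groups, with weights $w_j\le w/2$. (A similar grouping is used in [3].)

Let $T_j$ consist of $c$ and the $j$th group, rooted at $c$. Its number of edges plus its number of childless vertices equals $w_j$. Put $p_j=w_j/(2d)+8\varepsilon$. Then (3) holds for $T_j$ and $p_j$. Moreover, $p_j\le1/2$ and $\sum_jp_j\le1$.

Choose disjoint random sets $R_j\subseteq V(D)$ by placing each vertex, independently, in $R_j$ with probability $p_j$. Fix $v_0\in V(D)$. For a vertex $i\ne c$ of $T$, let $D_i=D$ if the edge between $i$ and its parent points towards $i$, and let $D_i$ be the reverse of $D$ otherwise.

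By Theorem 3, with probability at least $7/10$, every $T_j$ embeds with $c$ mapped to $v_0$ and its other vertices mapped into $R_j$. Together these embeddings form a copy of $T$. ∎

The rest of the paper proves Theorem 3.

## 3. Spreading a short path

Let $G_1,\dots,G_a$ be oriented graphs on $V$, let $x_0\in V$, and let $s\ge1$ be an integer. An *$s$-rule* builds a sequence starting at $x_0$, as follows. Given the sequence $(x_0,\dots,x_i)$ built so far, with $i<a$, the rule either stops or offers a set of at least $s$ out-neighbours of $x_i$ in $G_{i+1}$. Any offered vertex may be chosen as $x_{i+1}$. The rule may depend on the whole sequence, and it always stops when $i=a$. An *outcome* is a sequence built in this way at which the rule stops.

**Lemma 4.** For every $s$-rule there is a random outcome $(x_0,x_1,\dots)$ such that each vertex belongs to $\{x_1,x_2,\dots\}$ with probability at most $(a+1)/(2s)$.

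*Proof.* Start $2s$ walkers at $x_0$, each following the rule. Create a token $(v,j)$ for every $v\in V$ and $0\le j\le a$. In step $i=1,\dots,a$, each walker that has not stopped must move to an offered vertex $v$ and take one unused token, either $(v,i-1)$ or $(v,i)$.

If this can be done, then each vertex is entered at most $a+1$ times in total. The route of a uniformly random walker then proves the lemma.

Suppose that the steps before step $i$ have been made. All tokens $(v,i)$ are unused. Let $S$ be the set of vertices $v$ whose token $(v,i-1)$ is used. Such a token was taken in step $i-1$ by a walker $w_v$ who now stands at $v$. The walkers $w_v$ are distinct.

We check Hall's condition for assigning tokens to the walkers that must move. Let $\mathcal W$ be a nonempty set of these walkers. Let $X$ be the union of the sets offered to them, and put $x=|X|\ge s$. Exactly $2x-|S\cap X|$ tokens are available to $\mathcal W$.

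Put $Z=\{v\in S\cap X:w_v\in\mathcal W\}$ and $z=|Z|$. Each vertex of $Z$ has at least $s$ out-neighbours in $X$ in the graph $G_i$. Since $G_i$ is oriented,
$$zs\le z(x-z)+\binom z2 .$$
Hence $z\le2(x-s)$, and this also holds when $z=0$. The walkers $w_v$ with $v\in(S\cap X)\setminus Z$ lie outside $\mathcal W$, so
$$|\mathcal W|\le2s-(|S\cap X|-z)\le2x-|S\cap X|.$$
By Hall's theorem, step $i$ can be made. ∎

The arc count inside $Z$ is a standard device; a similar count is used for directed paths in [11]. It is the only place where we use the absence of 2-cycles.

## 4. A small family of sets to protect

Assume the hypotheses of Theorem 3. By (3), we have $k<d\le K^3$ and $p>8\varepsilon$.

### 4.1 Cutting the tree

The *skeleton* of $T$ consists of the root and all vertices with at least $K^2$ descendants, where a vertex counts as its own descendant. It is a subtree. At most $k/K^2\le K$ non-root skeleton vertices have no child in the skeleton, because their sets of descendants are disjoint. Each component outside the skeleton has fewer than $K^2$ vertices.

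Number the vertices of $T$ as $0,1,\dots,k$. First list the skeleton in depth-first preorder, starting with the root. Then list each remaining component in depth-first preorder.

Divide $1,\dots,k$ into intervals, called *legs*, by cutting after the last skeleton vertex and after each $i$ for which $i+1$ is not a child of $i$. Then:

- the parent of the first vertex of a leg precedes that leg;
- every other vertex of a leg is a child of the preceding vertex;
- there are at most $K$ skeleton legs and at most $\ell$ other legs.

### 4.2 Escape depth

Fix a linear order on $V$. For $1\le i\le k$ and $v\in V$, fix a set $N_i(v)$ of exactly $d$ out-neighbours of $v$ in $D_i$. Put $N_i=N_k$ for $i>k$.

Let $W\subseteq V$. Write $\rho(v)$ for the least number of steps needed to reach $v$ from $W$, where a step goes from a vertex $u$ to a vertex of $\bigcup_iN_i(u)$. Put $B_r(W)=\{v:\rho(v)\le r\}$. Since $1+kd\le d^2$,
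$$|B_r(W)|\le|W|\,d^{2r}. \tag{4}$$

For $t\ge0$, define
$$E_t^0=V,\qquad E_t^{j+1}=\bigl\{v:\ |(N_{t+1}(v)\setminus W)\cap E_{t+1}^j|\ge h\bigr\}.$$
Induction on $j$ gives $E_t^{j+1}\subseteq E_t^j$. The *escape depth* $e_t(v)$ is the largest $j\le K$ with $v\in E_t^j$. It measures how long one can continue outside $W$ with at least $h$ choices at every step.

If $e_t(v)=K$, put $M_t(v)=N_{t+1}(v)$. Otherwise put
$$M_t(v)=\{u\in N_{t+1}(v):\ u\in W\ \text{ or }\ e_{t+1}(u)<e_t(v)\}.$$
In the second case $v\notin E_t^{e_t(v)+1}$, so fewer than $h$ vertices of $N_{t+1}(v)$ are omitted. Thus, in both cases,
$$d-h\le|M_t(v)|\le d. \tag{5}$$

Call $v$ *$t$-close* if $v\in W$ or $\rho(v)+e_t(v)<K$. All these notions depend on $W$, and they always refer to its current value.

**Lemma 5.** Let $v$ be $t$-close. Then $v\in B_K(W)$. If $e_t(v)=K$, then $v\in W$. If $e_t(v)<K$, then every vertex of $M_t(v)$ is $(t+1)$-close.

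*Proof.* The first two assertions are immediate. If $e_t(v)<K$, then $\rho(v)+e_t(v)<K$, whether or not $v\in W$. For $u\in M_t(v)\setminus W$ we have $\rho(u)\le\rho(v)+1$ and $e_{t+1}(u)\le e_t(v)-1$, so $u$ is $(t+1)$-close. Vertices of $W$ are close by definition. ∎

### 4.3 Exploration

Generate $R$ by colouring the vertices independently. Each is *green* with probability $\varepsilon$, *red* with probability $p-\varepsilon$, and uncoloured otherwise. Let $R$ be the set of green or red vertices.

A *state* is a pair $(W,F)$ with $F\subseteq W\subseteq V$. The initial state is $W=F=\{v_0\}$. To *inspect* a vertex is to ask only whether it is green. There are two operations on states.

**Add$(v)$** is allowed when $v\in B_K(W)$. It adds $v$ to $W$.

**Run$(x_0,t,j)$** is allowed when $x_0\in W$, $0\le t<k$, $1\le j\le K$ and $e_t(x_0)=K$. Keeping $W$ fixed, it does the following for $i=1,\dots,j$. Let
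$$C_i=(N_{t+i}(x_{i-1})\setminus W)\cap E_{t+i}^{K-i}.$$
Inspect the previously uninspected vertices of $C_i$, in order, until a green one is found, and call that vertex $x_i$. The run *fails* if it makes $h$ inspections in total without finding $x_j$. If it succeeds, add all the inspected vertices to $W$, and add $x_1,\dots,x_j$ to $F$.

A run is well defined. Indeed, $x_{i-1}\in E_{t+i-1}^{K-i+1}$, so $|C_i|\ge h$. Vertices inspected in earlier runs lie in $W$. Hence $C_i$ has an uninspected vertex as long as the current run has made fewer than $h$ inspections.

No vertex is ever inspected twice. After each successful operation, every vertex found to be green belongs to $F$.

Call a state *attainable* if it arises from the initial state by an allowed sequence of at most $K$ additions and at most $2K^2$ successful runs. By (2), such a state has $|W|\le d^2$.

For an attainable state $(W,F)$, a vertex $v\in B_{2K^2}(W)$ and an integer $0\le t<k$, put
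$$A_t(v)=\{u\in M_t(v)\setminus F:\ u\text{ is red}\}.$$
Let $\mathcal A$ be the set of all pairs $(A_t(v),|F|)$ obtained in this way, over all attainable states.

**Lemma 6.** We always have $|\mathcal A|\le d^{19K^2}$. With probability at least $9/10$, both of the following hold.

1. No run fails in any allowed sequence of at most $K$ additions and at most $2K^2$ runs.
2. Every $(A,f)\in\mathcal A$ satisfies $|A|\ge(p-3\varepsilon)d-f/2$.

*Proof.* Encode a sequence of operations by a *script*. An addition is recorded by the rank of its vertex in $B_K(W)$, which by (4) is at most $d^{2K+2}$. A run is recorded by $t$, $j$ and the rank of $x_0$ in $W$, for which there are at most $d^4$ possibilities.

Scripts are just sequences of such numerical instructions, so the set of scripts does not depend on the colouring. Their number is at most
$$2^{3K^2+1}\,(d^{2K+2})^K\,(d^4)^{2K^2}\le d^{13K^2}.$$
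For a given colouring, a script is executed until it ends, meets an instruction that is not allowed, or meets a failed run. Every attainable state is the final state of a fully executed script. By (4), each such state gives at most $d^{4K^2+3}\le d^{6K^2}$ pairs $(v,t)$. This proves the bound on $|\mathcal A|$.

Now fix a script. Each vertex it inspects is new and is determined by the earlier answers. So, given the earlier answers, that vertex is green with probability $\varepsilon$. A failed run finds fewer than $K$ green vertices in $h$ inspections. Since $K\le\varepsilon h/2$, any given run of the script fails with probability at most
$$e^{-\varepsilon h/8}\le e^{-\varepsilon^3d/8}.$$

Next, condition on all the answers, and suppose that the script is fully executed. The final state $(W,F)$ is then determined, and so are $B_{2K^2}(W)$ and all the sets $M_t(v)$. The colours of the vertices remain independent. A vertex outside $F$ is either uninspected or known only to be non-green, so it is red with probability at least $p-\varepsilon$.

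By (5), (2) and $p\le1/2$, the conditional mean of $|A_t(v)|$ is at least
$$(p-\varepsilon)(d-h-|F|)\ge(p-2\varepsilon)d-|F|/2 .$$
Hence a given pair $(v,t)$ violates assertion 2 with conditional probability at most $e^{-2\varepsilon^2d}$.

By a union bound and (1), the total failure probability is at most
$$2K^2d^{13K^2}e^{-\varepsilon^3d/8}+d^{19K^2}e^{-2\varepsilon^2d}\le2e^{\varepsilon^4d-\varepsilon^3d/8}<1/10$$
for large $d$. ∎

## 5. Proof of Theorem 3

Fix a colouring satisfying both assertions of Lemma 6. We show that the required embedding exists.

### 5.1 The procedure

We embed the vertices of $T$ in numerical order, starting with $\varphi(0)=v_0$. We also maintain a state $(W,F)$, starting from the initial state.

Suppose that $0,\dots,t$ have been embedded, where $t<k$, and let $U$ be the set of their images. The *current leg* is the leg containing $t+1$. Let $q$ be the number of its unembedded vertices. The *current vertex* $x_0$ is the image of the parent of $t+1$.

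At the start of each skeleton leg, perform Add$(x_0)$. The embedding advances by moves of two kinds.

**Run.** If the current leg is in the skeleton and $e_t(x_0)=K$, perform Run$(x_0,t,j)$ with $j=\min\{K,q\}$. Set $\varphi(t+i)=x_i$ for $1\le i\le j$.

**Block.** Otherwise, put $a=\min\{m,q\}$, the *planned length* of the block. Consider the following rule for the graphs $D_{t+1},\dots,D_{t+a}$. At a sequence $(x_0,\dots,x_i)$ with $i<a$:

- if the leg is in the skeleton and $e_{t+i}(x_i)=K$, stop;
- otherwise, offer $A_{t+i}(x_i)\setminus(U\cup\{x_1,\dots,x_i\})$.

Choose an outcome as specified in Section 5.3, and set $\varphi(t+i)=x_i$ along it. A block leaves the state unchanged and embeds at least one vertex. Call it *interrupted* if it embeds fewer than $a$ vertices. An interrupted block is immediately followed by a run.

We first check that the procedure is legitimate as long as outcomes for the blocks can be chosen.

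*All operations are allowed.* We claim that every embedded skeleton vertex has its image in $B_K(W)$, and that on a skeleton leg the current vertex is $t$-close before each move. This follows by induction. The addition at the start of a skeleton leg is allowed, because it adds the image of a skeleton vertex. After an addition or a run, the current vertex on that leg lies in $W$, and all images produced by a run lie in $W$. During a skeleton block, Lemma 5 shows that every possible $x_i$ is $(t+i)$-close and lies in $B_K(W)$. Finally, $W$ only grows. This proves the claim. By Lemma 5, every run starts in $W$ and is therefore allowed.

*All runs succeed.* There are at most $K$ additions. Each run either has length $K$ or reaches the end of a skeleton leg, so there are at most $k/K+K\le2K^2$ runs. By Lemma 6, no run fails, and the state is always attainable.

*The sets $A_{t+i}(x_i)$ are defined.* Every vertex of $T$ is within distance $K^2$ of the skeleton. Hence every vertex $x_i$ that can arise in a block lies in $B_{K+K^2}(W)\subseteq B_{2K^2}(W)$. Also $t+i<k$ when $i<a$. Thus
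$$(A_{t+i}(x_i),|F|)\in\mathcal A. \tag{6}$$

*The map is injective.* The set $F$ consists of $v_0$ and the images produced by runs, and all other images are red. A run chooses distinct green vertices outside $W\supseteq F$, so they are unused. A block chooses unused vertices by definition. All new images lie in $R$, and the required arcs are present.

It remains to choose the outcomes so that the offered sets stay large.

### 5.2 The budget

Let $\sigma$ be the sum of $a+1$ over all blocks made so far, where $a$ is the planned length. Define
$$g(f)=(p-3\varepsilon)d-\frac f2-(1+5\varepsilon)\frac\sigma2 .$$

**Claim 7.** Before every block, $g(|F|)\ge\varepsilon d$.

*Proof.* Let $r$ be the number of vertices embedded by blocks so far. Then $|F|+r=t+1\le k$.

An uninterrupted block contributes to $\sigma$ one more than the number of vertices it embeds. It either embeds $m$ vertices or completes a leg, so there are at most $\varepsilon k+K+\ell$ such blocks.

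An interrupted block contributes at most $m$ more than the number of vertices it embeds. Each is followed by a run, so there are at most $2K^2$ such blocks.

By (2) and (3),
$$|F|+\sigma\le k+\varepsilon k+K+\ell+2K^2m\le k+\ell+2\varepsilon d\le(2p-14\varepsilon)d.$$
Consequently,
$$g(|F|)\ge(p-3\varepsilon)d-(1+5\varepsilon)(p-7\varepsilon)d\ge(4-5p)\varepsilon d\ge\varepsilon d. \qquad ∎$$

### 5.3 Choosing the blocks

Put $\lambda=\varepsilon^2$. For $(A,f)\in\mathcal A$, define its *deficit* by
$$z(A,f)=\max\{0,\ g(f)-|A\setminus U|\}.$$
Define the potential
$$\Phi=\sum_{(A,f)\in\mathcal A,\ f\ge|F|}e^{\lambda z(A,f)} .$$
We maintain the following invariant:
$$\Phi\le(n+1)|\mathcal A|,\quad\text{where $n$ is the number of blocks made so far.} \tag{7}$$

Initially $\sigma=0$ and $U=\{v_0\}$, and none of the sets $A$ contains $v_0$. By Lemma 6 all deficits are zero, so (7) holds.

An addition does not change $\Phi$. A run uses only green vertices and leaves $\sigma$ unchanged, so it changes no deficit. It increases $|F|$, which can only remove terms from $\Phi$. Thus both operations preserve (7).

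Suppose that a block of planned length $a$ is about to be made and that (7) holds. Since $n<k<d$, Lemma 6 and (1) give
$$\Phi\le d^{20K^2}\le e^{\varepsilon^4d}.$$
So every deficit occurring in $\Phi$ is at most $\varepsilon^2d$.

Put $\gamma=g(|F|)$. By (6), (2) and Claim 7, every offered set has size at least
$$\gamma-\varepsilon^2d-m\ge\gamma-2\varepsilon^2d\ge(1-2\varepsilon)\gamma .$$
The rule for this block is therefore an $s$-rule with $s=\lceil(1-2\varepsilon)\gamma\rceil$. Take the random outcome given by Lemma 4, and let $Q$ be its set of new vertices. Whatever the outcome, every value $g(f)$ decreases by
$$b=(1+5\varepsilon)(a+1)/2 .$$

Fix $(A,f)\in\mathcal A$ with $f\ge|F|$. Write $z$ and $z'$ for its deficits before and after the block. Before sampling $Q$, fix a subset $A'\subseteq A\setminus U$ of size $\min\{|A\setminus U|,\lceil\gamma\rceil\}$. Put $Y=|A'\cap Q|$.

Before the block we have $g(f)\le\gamma$, and hence $g(f)-|A'|\le z$. After the block, at least $|A'|-Y$ vertices of $A$ are unused. Therefore
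$$z'\le\max\{0,\ z+Y-b\}. \tag{8}$$

Since $|A'|\le(1+\varepsilon)\gamma$, Lemma 4 and $\varepsilon\le1/20$ give
$$(1+\varepsilon)\,\mathbb EY\le\frac{(1+\varepsilon)^2}{1-2\varepsilon}\cdot\frac{a+1}{2}\le b.$$
Also $0\le\lambda Y\le\lambda m=\varepsilon$, so $e^{\lambda Y}\le1+(1+\varepsilon)\lambda Y$. It follows that
$$\mathbb Ee^{\lambda Y}\le1+\lambda b\le e^{\lambda b}.$$
Together with (8), this yields
$$\mathbb Ee^{\lambda z'}\le1+e^{\lambda(z-b)}\,\mathbb Ee^{\lambda Y}\le1+e^{\lambda z}.$$

Summing over the terms of $\Phi$, the expected potential after the block is at most $\Phi+|\mathcal A|$. Choose an outcome whose potential is at most this value. This preserves (7).

Every move can therefore be made, and each embeds at least one new vertex. The procedure ends with the required embedding of $T$. This proves Theorem 3, and hence Theorems 1 and 2. ∎

## 6. Concluding remarks

Theorem 3 allows a different host for each edge. The upper bound in Theorem 2 therefore holds in a stronger form, with the same proof. Assign to every edge $e$ of $T$ its own oriented graph $D_e$ on a common vertex set, each satisfying the semidegree bound. Then there is a copy of $T$ in which every edge $e$ is an arc of $D_e$.

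It is natural to ask whether $f(k,\ell)=\lfloor(k+\ell)/2\rfloor$ for all $2\le\ell\le k$. The case $\ell=2$ is the exact form of Stein's conjecture.
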